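\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The algebraic Heun operator in higher genus]{The algebraic Heun operator in higher genus and quantum integrable systems on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analog of the algebraic Heun operator of Askey-Wilson type is introduced in the Kauffman bracket skein algebra of a closed surface of any genus $g\ge2$. It is a weighted sum of curves that fill the surface, and it depends on $2g+2$ parameters. For all nonzero values of these parameters and of the deformation parameter, it is shown to belong to an explicit family of $3g-3$ algebraically independent commuting elements. This gives a quantum integrable system on the $SL_2$ character variety that does not come from cutting the surface along curves; systems attached to pants decompositions appear as its limits. The proof rests on an $L$-operator attached to a branch point of a double cover. Heun polynomials of genus $g$ are obtained, and the joint spectrum on the $SO(3)$ Witten-Reshetikhin-Turaev spaces is examined.
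\end{abstract}

\maketitle

\section{Introduction}

We extend the algebraic Heun operator of Askey-Wilson type to surfaces of arbitrary genus and prove that the extension is completely integrable. Write a closed surface $\Sigma_g$ as a double cover of the sphere, branched at $2g+2$ points of a circle. Let $\gamma_{ij}$ be the closed curve lying over the arc that joins the $i$-th and $j$-th points outside the circle. The operator in question is the element
\begin{equation}\label{W}
W=\sum_{1\le i<j\le 2g+2}a_ia_j\,\gamma_{ij}
\end{equation}
of the Kauffman bracket skein algebra of $\Sigma_g$, where the $a_i$ are nonzero numbers. Our main result, Theorem \ref{main}, places $W$ in an explicit family of $3g-3$ independent commuting elements. This number is half the dimension of the $SL_2$ character variety, which the skein algebra quantizes.

The algebraic Heun operator of a bispectral pair $X,Y$ is the combination
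\begin{equation}\label{AHO}
\tau_1XY+\tau_2YX+\tau_3X+\tau_4Y+\tau_0 .
\end{equation}
It was introduced in \cite{GVZ} for the needs of time and band limiting. The case where $X,Y$ generate the Askey-Wilson algebra was worked out by Baseilhac, Tsujimoto, Vinet and Zhedanov \cite{BTVZ}, who ended by asking for multivariable Heun operators and for their role in integrable models. In one variable, \eqref{AHO} was later obtained from a transfer matrix \cite{BP}. Now Askey-Wilson pairs live in the skein algebras of the four-holed sphere and of the one-holed torus \cite{BuPr}. Larger surfaces therefore supply bispectral problems in several variables, as in \cite{CL} for genus zero and \cite{AS} for genus two, with pants decompositions in place of $X$ and $Y$. In this setting a Heun operator should interpolate between different pants decompositions and still have a full set of commuting partners.

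The classical integrable systems on these spaces are those of Goldman \cite{Go} and Jeffrey-Weitsman \cite{JW}, whose Hamiltonians are the curves of one pants decomposition. The closest predecessor of our work is the paper of Alekseev \cite{Al}, who introduced a spectral parameter and obtained a transfer matrix of XXZ type. In genus zero his model provides the interpolation we want. A handle, however, enters it as a pair of punctures. His Hamiltonians thus live on the surface cut along $g$ curves, and they commute with these curves. He suggested that handles might admit a more general $L$-operator \cite[Section 6]{Al}. The system built here involves no cutting: away from roots of unity, no essential curve commutes with $W$.

The new ingredient is an $L$-operator for a branch point, that is, for half of a handle. It is intertwined by the $R$-matrix of the $C_2^{(1)}$ loop model of Warnaar and Nienhuis \cite{WN}, whose two colours become the two sheets of the cover. We take from \cite{WN,GM} the Yang-Baxter equation for this $R$-matrix, and from \cite{KRS} the idea of fusion. The curves $\gamma_{ij}$ are those of Nelson and Regge \cite{NR}; see also \cite{CF}. The dimer Hamiltonians of Goncharov and Kenyon \cite{GK}, which are commuting sums of loops for abelian local systems, served as a guide.

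The commuting elements are defined in Section 2, where the main theorem is stated. Section 3 shows how \eqref{AHO} is recovered in low genus. Commutativity is proved in Section 4 and independence in Section 5. Section 6 treats Heun polynomials, the Witten-Reshetikhin-Turaev representations and the classical limit. Open questions are gathered in Section 7, and one computation is placed in an appendix.

\vspace{2mm}
{\bf Notations:} Throughout, $A$ is a nonzero complex number and
\[
\delta=-A^2-A^{-2},\qquad \theta=-A^{-3},\qquad h=A-A^{-1}.
\]
We put $n=2g+2$, and $a^I=\prod_{i\in I}a_i$ for $I\subset\{1,\dots,n\}$. The geometric intersection number is written $i(\cdot,\cdot)$.

\section{The Heun elements of a surface of genus $g$}

In this section two generating polynomials with values in the skein algebra are defined, and the main theorem is stated.

The skein algebra $\K(\Sigma)$ of an oriented surface is spanned over $\mathbb C$ by the framed links in $\Sigma\times[0,1]$, modulo the Kauffman relations: a crossing equals $A$ times one smoothing plus $A^{-1}$ times the other, and a trivial loop equals $\delta$. The product is stacking. The multicurves, that is, the isotopy classes of disjoint unions of noncontractible simple closed curves, form a basis \cite{Pr}. The structure constants are Laurent polynomials in $A$.

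\subsection{Curves on a double cover}
Let $p_1,\dots,p_n$ be points of the unit circle, in counterclockwise order. They divide the circle into $n$ {\it gaps}. Fix a base point $*$ in the gap from $p_n$ to $p_1$. Let $\pi:\Sigma_g\to\mathbb P^1$ be the double cover branched at the $p_i$. The preimage $\Sigma_{g,4}$ of the annulus $\frac12\le|\zeta|\le2$ has genus $g$ and four boundary components. We draw a radial cut from each $p_i$ towards the origin, and label by $+$ and $-$ the two sheets over the cut annulus.

For $I\subset\{1,\dots,n\}$, let $C_I$ be the curve that follows the unit circle, with a small detour to the inside of $p_i$ if $i\in I$ and to the outside if $i\notin I$. If $|I|$ is odd, $\pi^{-1}(C_I)$ is connected. If $|I|$ is even, it has two components $\gamma_I^+,\gamma_I^-$, labelled by their sheet over $*$.

A {\it diagram} $D$ is obtained by choosing a set of occupied gaps, and then a detour, inside or outside, at each $p_i$ that lies between two occupied gaps. Thus $D$ is either one of the curves $C_I$, or a possibly empty union of disjoint arcs ending at branch points. Let $\alpha(D)$ be the number of arcs, with $\alpha(C_I)=0$. The preimage $\pi^{-1}(D)$ is a union of disjoint simple closed curves, and we denote its class in the skein algebra by $[D]$. Put
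\begin{equation}\label{weights}
w_i(D)=\begin{cases}
1&\text{if $D$ passes outside $p_i$},\\
a_iv&\text{if $D$ ends at $p_i$},\\
a_i^2v^2&\text{if $D$ passes inside $p_i$},\\
1+a_i^2v^2&\text{if both gaps next to $p_i$ are empty}.
\end{cases}
\end{equation}
Fix a sign $\eps=\pm1$. Let $\eps(D)=\eps$ if $*\in D$, and $\eps(D)=1$ otherwise.

\begin{definition}
The Heun elements $T_k$ and $S_m$ of $\K(\Sigma_{g,4})$ are the coefficients of
\begin{align}
T(u)&=\sum_{|I|\ \mathrm{even}}u^{|I|}a^I\,(\gamma_I^++\eps\gamma_I^-)=\sum_{k=0}^{g+1}T_k\,u^{2k},\label{T}\\
S(v)&=\sum_D\eps(D)\,(A+A^{-1})^{\alpha(D)}\prod_{i=1}^nw_i(D)\;[D]=\sum_{m=0}^{n}S_m\,v^{2m}.\label{S}
\end{align}
\end{definition}

Filling in holes induces homomorphisms of skein algebras, and we keep the same names for the images. On $\Sigma_g$ the two curves $\gamma^\pm_{\{i,j\}}$ bound an annulus with core $\gamma_{ij}$. Hence $T_1=2W$ in $\K(\Sigma_g)$ when $\eps=1$.

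\subsection{The main theorem}

\begin{theorem}\label{main}
Let $A,a_1,\dots,a_n$ be arbitrary nonzero complex numbers and let $\eps=\pm1$.

(i) For every $g\ge0$, the elements $T_k$ and $S_m$ all commute with each other in $\K(\Sigma_{g,4})$, and therefore in $\K(\Sigma_g)$.

(ii) For $g\ge2$, the $3g-3$ elements
\[
T_2,\dots,T_{g-1},\quad S_2,\dots,S_{2g}
\]
are algebraically independent in $\K(\Sigma_g)$. If $\eps=1$, so are the $3g-3$ elements
\[
T_1=2W,\ T_2,\dots,T_g,\quad S_3,\dots,S_{2g-1}.
\]

(iii) For $g\ge0$, the $3g+1$ elements $T_1,\dots,T_g,S_1,\dots,S_{2g+1}$ and the four boundary curves are algebraically independent in $\K(\Sigma_{g,4})$.

(iv) If $g\ge2$ and $A$ is not a root of unity, no noncontractible simple closed curve of $\Sigma_g$ commutes with $W$.
\end{theorem}

\begin{remark}
In genus two with $\eps=1$, the three commuting elements can be taken to be $W$, $S_3$ and $\sum_{i<j}a_i^{-1}a_j^{-1}\gamma'_{ij}$, where $\gamma'_{ij}$ lies over the chord from $p_i$ to $p_j$ inside the circle.
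\end{remark}

\section{A relation with the Askey-Wilson algebra}

In this section we look at the two surfaces with one degree of freedom, where the Heun elements take the form \eqref{AHO}. We assume here that $A^8\ne1$.

If two curves $X,Y$ meet once and $Y_\pm$ are the two smoothings of the crossing, then
\begin{equation}\label{once}
XY=AY_++A^{-1}Y_-,\qquad YX=A^{-1}Y_++AY_- .
\end{equation}
Applying this twice gives the Askey-Wilson relation with $q=A$,
\begin{equation}\label{AW}
X^2Y-(A^2+A^{-2})XYX+YX^2=-(A^2-A^{-2})^2\,Y,
\end{equation}
together with the same relation with $X$ and $Y$ exchanged.

\subsection{The one-holed torus}
Take $g=1$, $\eps=1$, and fill in all holes but one over the origin. Disjoint nonseparating curves on a one-holed torus are isotopic, so $\gamma_{12}=\gamma_{34}=:X$ and $\gamma_{23}=\gamma_{14}=:Y$. The curves $Y_\pm$ are $\gamma_{13}$ and $\gamma_{24}$. Therefore
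\[
\tfrac12T_1=(a_1a_2+a_3a_4)X+(a_1a_4+a_2a_3)Y+a_1a_3\,\gamma_{13}+a_2a_4\,\gamma_{24},
\]
which has the form \eqref{AHO} by \eqref{once}. The four coefficients are algebraically independent, because their lexicographically leading monomials $a_1a_2,a_1a_4,a_1a_3,a_2a_4$ are. We thus obtain the algebraic Heun operator of the pair \eqref{AW} with generic $\tau_1,\dots,\tau_4$.

\subsection{The four-holed sphere}
Take $g=0$. Let $X$ and $Y$ lie over the two gaps, with $Y$ over the one containing $*$. They meet twice and satisfy the general Askey-Wilson relations with $q=A^2$, whose structure constants are polynomials in the boundary curves \cite{BuPr}. Formula \eqref{S} gives
\[
S_1=a_1^2+a_2^2+(A+A^{-1})a_1a_2(X+\eps Y)+\eps a_1^2[C_{\{1\}}]+\eps a_2^2[C_{\{2\}}].
\]
Up to central terms, $XY$ and $YX$ are the two elements $A^{\pm2}[C_{\{1\}}]+A^{\mp2}[C_{\{2\}}]$. So $S_1$ runs through a one-parameter family, up to scale, of the Heun-Askey-Wilson operators of \cite{BTVZ}.

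\begin{remark}
The operator \eqref{AHO} is tridiagonal with respect to both $X$ and $Y$. This property persists in every genus. Let $X$ be any of the $2g+2$ curves $\gamma_{i,i+1}$, with indices modulo $n$. Each $\gamma_{kl}$ meets $X$ at most once, so \eqref{AW} yields the $q$-Dolan-Grady relation
\[
\big[X,\;X^2W-(A^2+A^{-2})XWX+WX^2+(A^2-A^{-2})^2W\big]=0 .
\]
\end{remark}

\section{The $L$-operator of a branch point and commutativity}

In this section we prove part (i) of Theorem \ref{main}. We first write $T(u)$ as a transfer matrix and find its $R$-matrix. We then obtain $S(v)$ by fusion.

\subsection{Matrices of tangles}
A {\it gate} is a radial segment across the annulus that avoids the $p_i$. A {\it sector} is the region between two gates. A word $w\in\{+,-\}^k$ determines $k$ points of $\pi^{-1}(\text{gate})\times[0,1]$: they lie over the unit circle at decreasing heights, and the $j$-th is on the sheet $w_j$. These points, and all the strands below, are framed by the outward radial direction.

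To a sector and two words $w,w'$ we attach the skein module of framed tangles in $\pi^{-1}(\text{sector})\times[0,1]$ with ends $w$ on the first gate and $w'$ on the second. We shall use matrices whose $(w,w')$ entry belongs to this module. They are multiplied by gluing sectors, left to right being counterclockwise. The tensor product is stacking, with the first factor on top. For a square matrix attached to the whole annulus cut at $*$, we let $\Tr$ be the sum of the closures of its diagonal entries, an element of $\K(\Sigma_{g,4})$.

A matrix is {\it constant} if its sector has no branch point. Such a matrix can be inserted at any gate. By isotopy,
\begin{equation}\label{rules}
\begin{gathered}
(Z_1\otimes Z_2)(Z_1'\otimes Z_2')=Z_1Z_1'\otimes Z_2Z_2',\qquad \Tr(Z_1\otimes Z_2)=\Tr Z_1\,\Tr Z_2,\\
\Tr(bZ)=\Tr(Zb)\quad\text{for constant }b.
\end{gathered}
\end{equation}
The constant matrices indexed by words of length $k$ form a finite-dimensional algebra $\mathcal B_k$. Its basis consists of pairs of Temperley-Lieb diagrams, one on each sheet, so it is the two-colour algebra of \cite{GM}.

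In $\mathcal B_2$, let $P$ be the projector on the words $++,--$ and let $Q=1-P$. Let $J$ exchange the heights of two strands on different sheets, so that $J^2=Q$ and $JP=PJ=0$. Let $c_s$ be the cup on the sheet $s$, going from the empty word to $ss$, and let $\bar c_s$ be the cap going from $ss$ to the empty word. Then $c_s\bar c_s=\delta$ and $c_s\bar c_{-s}=0$. Put
\[
E=\bar c_+c_++\bar c_-c_-,\qquad E'=\bar c_+c_-+\bar c_-c_+ .
\]
Consider the crossing of two strands over the annulus in which the descending strand passes on the inner side. Its lift is
\begin{equation}\label{sigma}
\sigma=AP+A^{-1}E+J,\qquad \sigma^{-1}=A^{-1}P+AE+J .
\end{equation}
This fixes our orientation convention. The other one amounts to $A\to A^{-1}$, which leaves \eqref{T} and \eqref{S} unchanged. Note that $c_s\sigma=\theta c_s$ and $\sigma\bar c_s=\theta\bar c_s$.

\subsection{The $L$-operator}
Consider a sector with exactly one branch point. Its preimage is a disc. Let $U$ be the diagonal $2\times2$ matrix formed by the two lifts of the path that passes outside the branch point. Let $V$ be the off-diagonal matrix formed by the two lifts of the path that passes inside. We define
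\begin{equation}\label{L}
L(x)=U+xV,
\end{equation}
and write $L_i,U_i,V_i$ for the sector of $p_i$. Expanding the product, we find
\begin{equation}\label{mono}
T(u)=\Tr\cM(u),\qquad \cM(u)=\begin{pmatrix}1&0\\0&\eps\end{pmatrix}L_1(a_1u)\cdots L_n(a_nu).
\end{equation}

\begin{lemma}\label{local}
Put $M=U\otimes V$ and $N=V\otimes U$.

(a) The matrices $U\otimes U$ and $V\otimes V$ commute with $P,Q,J,E,E'$. Moreover $c_s(U\otimes U)=c_s$ and $c_s(V\otimes V)=c_{-s}$.

(b) $PM=MQ$, $QM=MP$ and $N=\sigma M\sigma^{-1}$.

(c) $c_{-s}M=c_sMJ$ and $M\bar c_{-s}=JM\bar c_s$.
\end{lemma}

\begin{proof}
(a) Two strands that pass on the same side of the branch point stay over a strip where the cover is trivial. Cups, caps and exchanges of heights slide along this strip. The sheet labels are reversed if the strip is on the inner side, and the five listed elements are invariant under this reversal.

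(b) Exactly one strand of $M$ changes its label, which gives the first two identities. For the third, note that the inner and the outer strand can exchange heights near the branch point without touching each other or the branch locus. This isotopy lifts to the cover.

(c) The rows $c_-M$ and $c_+MJ$ each have one nonzero entry, in the column $-+$. Both entries are single arcs in the ball $\pi^{-1}(\text{sector})\times[0,1]$, with the same framed ends. After a small isotopy each of them projects to an embedded arc in the disc, so both are unknotted. Hence, as framed isotopy classes, $c_-M$ is $c_+MJ$ with $k$ full twists added, for some integer $k$.

The deck transformation preserves the orientation and reverses the labels. Applying it shows that $c_+M$ is $c_-MJ$ with the same $k$ twists added. Since $J^2=Q$, the framed arc $c_+M$ equals itself with $2k$ twists added. Therefore $k=0$. The second identity is proved in the same way.
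\end{proof}

Relation (c) has no analog for a puncture. It allows a cup to move from one sheet to the other, and it is the reason for the term $E'$ in the following $R$-matrix. With $[k]=A^{-k}z-A^kz^{-1}$, put
\begin{equation}\label{R}
R(z)=[1]\,P-h\,Q+[0]\,J+\frac{[0][2]}{[3]}\,E+\frac{h\,[0]}{[3]}\,E'\ \in\mathcal B_2 .
\end{equation}
As $z\to\infty$, $z^{-1}R(z)$ tends to $\sigma^{-1}$. Hence $R(z)$ is invertible for all but finitely many $z$.

\begin{pr}\label{RLL}
$R(x/y)\,\big(L(x)\otimes L(y)\big)=\big(L(y)\otimes L(x)\big)\,R(x/y)$.
\end{pr}

\begin{proof}
We have
\begin{equation}\label{LL}
L(x)\otimes L(y)=U\otimes U+yM+xN+xy\,V\otimes V .
\end{equation}
The first and last terms commute with $R$ by Lemma \ref{local}(a). With $z=x/y$, there remains
\begin{equation}\label{mixed}
R(z)(zN+M)=(N+zM)R(z).
\end{equation}
This is derived from Lemma \ref{local}(b),(c) in Appendix \ref{AA}.
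\end{proof}

We also need one published result. Let $R_j\in\mathcal B_k$ be $R$ acting at the heights $j,j+1$. Then
\begin{equation}\label{YBE}
R_1(z)R_2(zz')R_1(z')=R_2(z')R_1(zz')R_2(z)\qquad\text{in }\mathcal B_3 .
\end{equation}
Indeed, for $A=e^{i\lambda}$ and $z=e^{i\phi}$ the five coefficients in \eqref{R} are proportional to
\begin{gather*}
\sin(\lambda-\phi)\sin(3\lambda-\phi),\qquad \sin\lambda\sin(3\lambda-\phi),\qquad -\sin\phi\sin(3\lambda-\phi),\\
-\sin\phi\sin(2\lambda-\phi),\qquad \sin\lambda\sin\phi ,
\end{gather*}
and both loop weights equal $-2\cos2\lambda$. These are the weights of the $C_2^{(1)}$ loop model \cite[eq.~(4.3)]{WN} with $\epsilon_1=-1$, $\epsilon_2=1$, and \eqref{YBE} is its Yang-Baxter equation. See also \cite[Section 3.3]{GM}.

\subsection{Fusion}
Until the end of this section $A$ is not a root of unity. Let $e_{+-}$ be the row of the identity matrix indexed by $+-$, and $\bar e_{+-}$ the corresponding column. Put
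\[
\xi_0=c_+-c_-,\qquad \bar\xi_0=\bar c_+-\bar c_-,\qquad \xi_1=e_{+-}(1-J),\qquad \bar\xi_1=(1-J)\bar e_{+-}.
\]
Then $\xi_0\bar\xi_0=2\delta$ and $\xi_1\bar\xi_1=2$, while the mixed products vanish. So
\begin{equation}\label{Pi}
\Pi=\frac{\bar\xi_0\xi_0}{2\delta}+\frac{\bar\xi_1\xi_1}{2}=\frac{E-E'}{2\delta}+\frac{Q-J}{2}
\end{equation}
is a sum of two orthogonal idempotents. From \eqref{R},
\[
R(A)=\frac{h}{A+A^{-1}}\,(E-E')-h\,(Q-J).
\]
Hence $R(A)$ is the product of an invertible element of $\mathcal B_2$ and $\Pi$.

\begin{pr}\label{fusion}
Let $\cM=\cM(Au)\otimes\cM(u)$ and $v^2=-Au^2$. Then $\Pi\cM=\Pi\cM\Pi$ and $\Tr(\Pi\cM)=S(v)$.
\end{pr}

\begin{proof}
In the sector of one branch point, define the four tangles
\[
F=e_{+-}(U\otimes U)\bar e_{+-},\quad G=e_{+-}(V\otimes V)J\bar e_{+-},\quad d=c_+M\bar e_{+-},\quad \bar d=e_{+-}M\bar c_+ .
\]
Lemma \ref{local} and $\xi_1J=-\xi_1$ give
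\begin{align*}
\xi_0(U\otimes U)&=\xi_0,& \xi_0(V\otimes V)&=-\xi_0,& \xi_0M&=d\,\xi_1,& \xi_0N&=-\theta\,d\,\xi_1,\\
\xi_1(U\otimes U)&=F\xi_1,& \xi_1(V\otimes V)&=-G\xi_1,& \xi_1ME&=\bar d\,\xi_0,& \xi_1N&=-\xi_1M(A^{-1}+AE).
\end{align*}
Insert these in \eqref{LL} with $x=Ay$. The two multiples of $\xi_1M$ cancel, and we obtain
\begin{equation}\label{fused}
\begin{pmatrix}\xi_0\\ \xi_1\end{pmatrix}\big(L(x)\otimes L(y)\big)=
\begin{pmatrix}1-xy&(1+A^{-2})\,y\,d\\ -Ax\,\bar d&F-xy\,G\end{pmatrix}
\begin{pmatrix}\xi_0\\ \xi_1\end{pmatrix}.
\end{equation}
The tensor square of the diagonal matrix in \eqref{mono} fixes $\xi_0$ and multiplies $\xi_1$ by $\eps$. Since $\xi_j\Pi=\xi_j$, the first assertion follows. By \eqref{Pi} and \eqref{rules}, $\Tr(\Pi\cM)$ is the trace of $\mathrm{diag}(1,\eps)$ times the product of the $n$ square matrices in \eqref{fused}, taken at $y=a_iu$.

We expand this trace. Call a gap empty or occupied according as the matrix index at its gate is $0$ or $1$. The tangles $F$ and $G$ are the full preimages of the outer and inner paths. Apart from framing, $d$ and $\bar d$ are the preimages of arcs that start and end at the branch point. The terms are thus indexed by the diagrams $D$. Since $-xy=a_i^2v^2$, the diagonal entries produce the first, third and fourth weights in \eqref{weights}. An arc from $p_i$ to $p_j$ carries the factor
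\[
(1+A^{-2})a_iu\cdot(-A^2a_ju)=(A+A^{-1})\,a_ia_jv^2,
\]
as required in \eqref{S}.

It remains to check framings. On the strands of $F$ and $G$ the framing is normal to the curve inside the surface. On $d$ it differs from such a normal field by some number of half-twists. The reflection of the sector in the radius through the branch point lifts to an orientation-reversing map taking $d$ to $\bar d$. So $\bar d$ carries the opposite number of half-twists. A component over an arc contains one $d$ and one $\bar d$. Hence every component has the framing given by the surface, and the term of $D$ is a multiple of $[D]$ with the stated coefficient.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
In the basis of multicurves, the commutators have coefficients that are Laurent polynomials in all the parameters. We may therefore take $A$ and the spectral parameters generic.

For $\mathbf z=(z_1,\dots,z_k)$ put $\cM(\mathbf z)=\cM(z_1)\otimes\dots\otimes\cM(z_k)$. The tensor square of $\mathrm{diag}(1,\eps)$ is $P+\eps Q$, which commutes with $R$. So Proposition \ref{RLL}, applied at each branch point, gives
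\[
R_j(z_j/z_{j+1})\,\cM(\dots,z_j,z_{j+1},\dots)=\cM(\dots,z_{j+1},z_j,\dots)\,R_j(z_j/z_{j+1}).
\]
By a {\it block} we mean either a list $\mathbf z=(u)$, with $\rho_{\mathbf z}=\Pi_{\mathbf z}=1$, or a list $\mathbf z=(Au,u)$, with $\rho_{\mathbf z}=R(A)$ and $\Pi_{\mathbf z}=\Pi$. The element $t(\mathbf z)=\Tr(\Pi_{\mathbf z}\cM(\mathbf z))$ is $T(u)$ in the first case and $S(v)$ in the second.

Take two blocks $\mathbf z,\mathbf z'$ and put $\cM=\cM(\mathbf z,\mathbf z')$. Let $\cR$ be the product of $R$-matrices that moves $\mathbf z'$ past $\mathbf z$. It is invertible and $\cR\cM=\cM(\mathbf z',\mathbf z)\cR$. By \eqref{YBE},
\[
(\rho_{\mathbf z'}\otimes\rho_{\mathbf z})\,\cR=\widetilde\cR\,(\rho_{\mathbf z}\otimes\rho_{\mathbf z'}),
\]
where $\widetilde\cR$ is the analogous invertible product for the reversed blocks. Indeed the two sides correspond to two reduced words for the permutation that reverses the whole list. Consequently the idempotents
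\[
e=\Pi_{\mathbf z}\otimes\Pi_{\mathbf z'},\qquad e'=\cR^{-1}(\Pi_{\mathbf z'}\otimes\Pi_{\mathbf z})\cR
\]
generate the same left ideal, that is, $ee'=e$ and $e'e=e'$. Also $e\cM=e\cM e$ by Proposition \ref{fusion}. Using \eqref{rules},
\[
t(\mathbf z')t(\mathbf z)=\Tr(e'\cM)=\Tr(e'e\cM e)=\Tr(ee'e\cM)=\Tr(e\cM)=t(\mathbf z)t(\mathbf z').
\]
This proves (i). \qed

\section{Completeness of the commuting family}

In this section we prove parts (ii)--(iv) of Theorem \ref{main}. Independence is obtained from filtrations in which the leading terms of the Heun elements lie in a single pants decomposition.

\subsection{Pants decompositions as limits}
Choose any ordering of the indices, and let $I_m$ be the set of the first $m$ of them. The curves $C_{I_0},\dots,C_{I_n}$ can be made disjoint. Two consecutive ones bound an annulus with one branch point, whose preimage is a pair of pants. So their lifts form a pants decomposition of $\Sigma_{g,4}$ together with its four boundary curves. On $\Sigma_g$, $g\ge2$, the lifts with $2\le m\le 2g$ form a pants decomposition, once the two parallel lifts are identified for $m=2$ and for $m=2g$.

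A diagram with an endpoint at $p_i$ has degree one in $a_i$. So only $C_{I_m}$ and the empty diagram contribute to the monomial $(a^{I_m})^2$ in $S_m$. The coefficients of $a^{I_{2k}}$ in $T_k$ and of $(a^{I_m})^2$ in $S_m$ are therefore
\begin{equation}\label{lead}
\gamma^+_{I_{2k}}+\eps\gamma^-_{I_{2k}}\qquad\text{and}\qquad \eps\,[C_{I_m}]+1 .
\end{equation}
Each $a_i$ occurs with exponent at most one in $T_k$ and at most two in $S_m$. Let the ratio of each parameter to the next one, in the chosen ordering, tend to infinity. Then $T_k/a^{I_{2k}}$ and $S_m/(a^{I_m})^2$ tend to the elements \eqref{lead}. The Heun family thus interpolates between the pants decompositions attached to all the orderings.

\subsection{Independence}
Given simple closed curves or proper arcs $\tilde\beta_j$ and weights $\omega_j>0$, define the degree of a multicurve by
\[
\deg\mu=\sum_j\omega_j\,i(\mu,\tilde\beta_j).
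\]
Smoothing crossings creates no intersection with $\tilde\beta_j$. Hence $\mu\mu'$ is a combination of multicurves of degree at most $\deg\mu+\deg\mu'$. The degree is additive on disjoint unions. The {\it top part} of a nonzero element is the sum of its terms of highest degree.

\begin{lemma}\label{top}
Let $H_1,\dots,H_r$ commute. Suppose that their top parts are algebraically independent polynomials in a fixed set of disjoint, noncontractible, pairwise nonisotopic curves. Then $H_1,\dots,H_r$ are algebraically independent.
\end{lemma}

\begin{proof}
Give the $j$-th variable the degree of the top part of $H_j$. Let $f\ne0$ be a polynomial and $f_0$ its part of highest weighted degree. The terms of this degree in $f(H_1,\dots,H_r)$ add up to the value of $f_0$ at the top parts. This value is not zero, because distinct monomials in the given curves are distinct multicurves.
\end{proof}

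\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $3\le j\le n-1$, let $\beta_j$ be the straight chord from $p_1$ to $p_j$ and let $\tilde\beta_j=\pi^{-1}(\beta_j)$. Choose weights $\omega_3>\dots>\omega_{n-1}>0$. Put also $\omega_1=\omega_3+\dots+\omega_{n-1}$ and $\omega_2=\omega_n=0$.

A diagram meets $\beta_j$ only at an inner detour around $p_1$ or $p_j$, or at an endpoint at $p_1$ or $p_j$. An inner detour gives two intersection points upstairs, one on each of $\gamma_I^\pm$ when these are defined. An endpoint gives one. So a multicurve $\mu$ that occurs in \eqref{T} or \eqref{S} with the monomial $\prod a_i^{e_i}$ satisfies
\begin{equation}\label{bound}
i(\mu,\tilde\beta_j)\le e_1+e_j,\qquad\text{and hence}\qquad \deg\mu\le\sum_{i=1}^n\omega_ie_i .
\end{equation}
Let $I_m=\{1,3,4,\dots,m+1\}$ for $2\le m\le2g$. Among the monomials of $T_k$, $1\le k\le g$, the last sum in \eqref{bound} is maximal only for $a^{I_{2k}}$. Among those of $S_m$ it is maximal only for $(a^{I_m})^2$.

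We claim that $\pi^{-1}(C_{I_m})$ and $\tilde\beta_j$ are in minimal position. By the bigon criterion \cite[Chapter 1]{FM}, it is enough to see that every region of the complement of their union has at least four corners. Look at the regions of the complement of $C_{I_m}\cup\beta_j$ in the sphere. If $j\notin I_m$, there are two of them, with two corners each, and they contain $p_3$ and $p_2$ respectively. If $j\in I_m$, there is one region with four corners, and there are two with two corners, which contain $p_2$ and $p_n$ respectively. A region containing a branch point has a connected preimage with twice as many corners. This proves the claim.

Thus \eqref{bound} is an equality for the curves in \eqref{lead}. As no $a_i$ vanishes, the top parts of $T_k$ and $S_m$ are nonzero multiples of $\gamma^+_{I_{2k}}+\eps\gamma^-_{I_{2k}}$ and $[C_{I_m}]$. In terms of the $3g-3$ pants curves, the top parts of the first family in (ii) are, up to scalars:
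\begin{itemize}
\item the single curve $[C_{I_m}]$, for odd $m$;
\item the square of a single curve, for $m=2$ and $m=2g$;
\item the pair $\gamma^+_{I_m}+\eps\gamma^-_{I_m}$, $\gamma^+_{I_m}\gamma^-_{I_m}$, for even $m$ with $2<m<2g$.
\end{itemize}
These are algebraically independent. For the second family, the two squares are replaced by the curves themselves. Lemma \ref{top} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\beta_i$ be the radial segment from $p_i$ to the inner boundary, so that $\tilde\beta_i=\pi^{-1}(\beta_i)$ is a proper arc. Take $\omega_1>\dots>\omega_n>0$ and $I_m=\{1,\dots,m\}$. Now $i(\mu,\tilde\beta_i)\le e_i$, and the maximal monomials are again $a^{I_{2k}}$ and $(a^{I_m})^2$. The lifts of $C_{I_m}$ and $\beta_i$ are in minimal position, since every complementary region touches the boundary. The top parts are therefore multiples of $[C_{I_m}]$ for odd $m$, and of $\gamma^+_{I_m}+\eps\gamma^-_{I_m}$ and $\gamma^+_{I_m}\gamma^-_{I_m}$ for even $m$ with $0<m<n$. Together with the four boundary curves they are algebraically independent, and Lemma \ref{top} applies.
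\end{proof}

\subsection{Absence of conserved curves}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
The intersection number of $\gamma_{ij}$ and $\gamma_{kl}$ is $|\{i,j\}\cap\{k,l\}|$ modulo $2$. Since $n\ge6$, this shows that the $\gamma_{ij}$ are pairwise nonisotopic. The curves $\gamma_{i,i+1}$ cut $\Sigma_g$ into discs. So for a noncontractible simple closed curve $c$, the number $k=\max i(c,\gamma_{ij})$ is positive.

Let $\mu$ be a multicurve with $i(c,\mu)=k$. In the product $c\mu$, only the two states with all $k$ crossings smoothed in the same way still meet $c$ in $k$ points. They are $s\mu$ and $s^{-1}\mu$, where $s$ cuts along $c$ and reglues the strands after a shift by one step. Modulo multicurves that meet $c$ fewer than $k$ times, it follows that
\[
cW-Wc\equiv(A^k-A^{-k})(s-s^{-1})\sum_{i(c,\gamma_{ij})=k}a_ia_j\gamma_{ij}.
\]
Now $s^k$ is a Dehn twist along $c$, so all orbits of $s$ are infinite. The span of these multicurves is thus a free $\mathbb C[s^{\pm1}]$-module, and the right-hand side is not zero.
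\end{proof}

\section{Representations and the classical limit}

In this section the Heun elements are realized as operators in two ways, and then as functions on Teichm\"uller space.

\subsection{Degree raising and Heun polynomials}
The operator of \cite{BTVZ} raises the degree of polynomials by one, and it preserves a space of polynomials of bounded degree when a leading coefficient vanishes. Both features have counterparts in genus $g$.

Let $H$ be the handlebody bounded by $\Sigma_g$ in which the $g+1$ curves $\gamma_{2j-1,2j}$ bound disjoint discs $\Delta_j$. Its skein module is a $\K(\Sigma_g)$-module, which deforms the ring of invariant polynomials of $g$ matrices in $SL_2$. For $\nu\in\mathbb Z_{\ge0}^{g+1}$, let $\cV(\nu)$ be the span of the links that meet each $\Delta_j$ at most $\nu_j$ times. The discs cut $H$ into two balls, so $\cV(\nu)$ is finite-dimensional.

\begin{pr}
Suppose that $A$ is not a root of unity. The operators $T_k$ raise each degree $\nu_j$ by at most one, and the $S_m$ by at most two. There is a sign $\eta$, depending only on orientation conventions, such that all of them preserve $\cV(\nu)$ whenever
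\[
a_{2j}=A^{\eta(2\nu_j+3)}\,a_{2j-1},\qquad j=1,\dots,g+1 .
\]
\end{pr}

\begin{proof}
Group the factors of \eqref{mono} in pairs $L_{2j-1}L_{2j}$. The diagonal entries of such a pair are disjoint from $\Delta_j$. An off-diagonal entry is $u(a_{2j}b+a_{2j-1}b')$, where $b$ and $b'$ are entries of $U_{2j-1}V_{2j}$ and $V_{2j-1}U_{2j}$. Each of these arcs crosses $\Delta_j$ once. With Proposition \ref{fusion}, this gives the first statement.

The half-twist exchanging $p_{2j-1}$ and $p_{2j}$ relates the paths below $b$ and $b'$. So $b'$ is the image of $b$ under a Dehn twist along $\partial\Delta_j$, and this twist extends over $H$. Modulo tangles with fewer through strands, a full twist of $k$ parallel framed strands is the scalar $\vartheta_k^{\pm1}$, where $\vartheta_k=(-1)^kA^{k(k+2)}$. Let $\ell$ be a tangle meeting $\Delta_j$ in $k$ points. We pass from $b\cup\ell$ to $b'\cup\ell$ by twisting all $k+1$ strands and untwisting those of $\ell$. Hence
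\[
b'\cup\ell\equiv(\vartheta_{k+1}/\vartheta_k)^\eta\;b\cup\ell=-A^{\eta(2k+3)}\,b\cup\ell
\]
modulo tangles meeting $\Delta_j$ at most $k-1$ times. Under the stated condition, the term with $\nu_j+1$ intersections cancels.

This computation is local near $\Delta_j$, so it applies to all $j$ at once and to tangles with ends over $*$. It proves the claim for $T(u)$. For $S(v)$, apply it successively to the two layers in Proposition \ref{fusion}; the idempotent $\Pi$ sits over $*$, away from the discs.
\end{proof}

The joint eigenvectors in $\cV(\nu)$ may be called the {\it Heun polynomials of genus $g$}.

\subsection{Witten-Reshetikhin-Turaev spaces}
Let $r\ge5$ be odd and let $A$ be a primitive $2r$-th root of unity. The $SO(3)$ theory of \cite{BHMV} provides a finite-dimensional $\K(\Sigma_g)$-module $V_r(\Sigma_g)$. For each pants decomposition, it has a basis labelled by the admissible colourings of the curves with even integers $0\le j\le r-3$. A curve of colour $j$ acts by $\lambda_j=-A^{2j+2}-A^{-2j-2}$.

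\begin{pr}
Let $g\ge2$ and $\eps=-1$. For $(a_1,\dots,a_n)$ in a nonempty Zariski open set, the Heun elements are simultaneously diagonalizable on $V_r(\Sigma_g)$, with one-dimensional joint eigenspaces.
\end{pr}

\begin{proof}
Since $A^2$ has odd order $r$, the $\lambda_j$ are distinct and $\lambda_j+\lambda_{j'}\ne0$ for all $j,j'$. So $\lambda_j^2$ determines $j$. Likewise $\lambda_j-\lambda_{j'}$ and $\lambda_j\lambda_{j'}$ determine the unordered pair $\{\lambda_j,-\lambda_{j'}\}$, and hence $(j,j')$. The limits \eqref{lead} therefore separate the basis vectors, and some linear combination of them has distinct eigenvalues. Form the same combination of the operators $T_k/a^{I_{2k}}$ and $S_m/(a^{I_m})^2$. The discriminant of its characteristic polynomial is a Laurent polynomial in the $a_i$ with a nonzero limit. Where it does not vanish, the assertion follows from Theorem \ref{main}(i).
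\end{proof}

\subsection{The classical limit}
At $A=-1$, sending a curve to minus its trace identifies $\K(\Sigma_g)$ with the coordinate ring of the $SL_2(\mathbb C)$ character variety \cite{CM}. The first-order term of the commutator is a multiple of the Goldman bracket \cite{BFK}. Let $\ell_{ij}$ be the hyperbolic length of $\gamma_{ij}$.

\begin{pr}
For $g\ge2$ and $a_i>0$, the function $\sum_{i<j}a_ia_j\cosh(\ell_{ij}/2)$ is proper on Teichm\"uller space and is Liouville integrable for the Weil-Petersson form.
\end{pr}

\begin{proof}
The function is proper because the curves fill \cite{Ke}. Lift Teichm\"uller space to the $SL_2(\mathbb R)$ character variety, and let $t_{ij}=t_{ji}$ be the constant sign of the trace of $\gamma_{ij}$. Three curves $\gamma_{ij},\gamma_{jk},\gamma_{ik}$ are represented by $x,y,xy$, where $x,y$ generate the group of a one-holed torus. Since $\mathrm{tr}[x,y]<-2$, the Fricke identity gives $\mathrm{tr}\,x\;\mathrm{tr}\,y\;\mathrm{tr}\,xy>0$. Hence $t_{ij}t_{jk}t_{ik}=1$, so $t_{ij}=s_is_j$ for some signs $s_i$. With the parameters $s_ia_i$, our function is $-W/2$.

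By Theorem \ref{main} it is one of $3g-3$ real, algebraically independent functions in involution. The lifted Teichm\"uller space is Zariski dense in the irreducible character variety. Their differentials are therefore independent on a dense open subset.
\end{proof}

\section{Conclusion}

The algebraic Heun operator of Askey-Wilson type has been shown to be the first member of a series of quantum integrable systems, one in every genus. Their Hamiltonians are explicit sums of curves, generated by two transfer matrices of type $C_2^{(1)}$ whose sites are the branch points of a hyperelliptic cover.

We have not computed the spectrum. It is natural to expect a nested Bethe ansatz, whose solutions at a root of unity would be counted by the Verlinde formula. Nor have we determined the full centralizer of the family. Finally, the ordinary Heun operator is the quantum Hitchin Hamiltonian of the four-punctured sphere. It would be interesting to know whether the present systems degenerate in the same way to the quantum Hitchin systems of hyperelliptic curves.

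\appendix

\section{The exchange relation}\label{AA}

Here we prove \eqref{mixed}. Write $R=r_1P+r_2Q+r_3J+r_4E+r_5E'$. Lemma \ref{local}(b),(c) and \eqref{sigma} give
\begin{align*}
PN&=(AP+A^{-1}E)MJ,& EN&=\theta\,EMJ,& E'M&=EMJ,& E'N&=\theta\,EM,\\
NP&=JM(A^{-1}P+AE),& NE&=\theta^{-1}JME,& ME'&=JME,& NE'&=\theta^{-1}ME .
\end{align*}
Multiply \eqref{mixed} on the left by $P$ and use the first line. Both sides become combinations of $PM$, $EM$, $PMJ$ and $EMJ$. Their coefficients agree provided that
\begin{equation}\label{four}
\begin{aligned}
r_1&=zr_2+Ar_3,&\qquad r_4+\theta zr_5&=A^{-1}r_3,\\
Azr_1&=Ar_2+zr_3,&\qquad A^{-1}zr_1+\theta zr_4+r_5&=A^{-1}r_2 .
\end{aligned}
\end{equation}
For $r_1=[1]$, $r_2=-h$ and $r_3=[0]$, the two equations on the left are immediate. Since $A^{-1}(zr_1-r_2)=A^{-2}z[0]$, the two on the right reduce to
\[
[2]-A^{-3}hz=A^{-1}[3],\qquad A^{-2}z[3]-A^{-3}z[2]+h=0 .
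\]
Both follow from $[k]=A^{-k}z-A^kz^{-1}$.

Now multiply \eqref{mixed} on the left by $Q$, divide by $z$, and use the second line. The coefficients of $MP$, $ME$, $JMP$ and $JME$ agree provided that
\[
\begin{aligned}
r_1&=z^{-1}r_2+A^{-1}r_3,&\qquad r_4+\theta^{-1}z^{-1}r_5&=Ar_3,\\
A^{-1}z^{-1}r_1&=A^{-1}r_2+z^{-1}r_3,&\qquad Az^{-1}r_1+\theta^{-1}z^{-1}r_4+r_5&=Ar_2 .
\end{aligned}
\]
These equations follow from \eqref{four} by the substitution $(A,z)\to(A^{-1},z^{-1})$, which changes the sign of all five $r_i$. Since $P+Q=1$, this proves \eqref{mixed}.

\end{document}
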